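\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\la}{\langle}
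\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{On the minimum number of real singular vector tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of complex singular vector tuples of a general tensor depends only on its format, while the number of real ones varies with the tensor. We study how small the latter can be. In every format, we bound it from below by the number of index tuples whose Nim-sum is zero.

We show that this bound is the exact minimum for tensors of any order having at most two sides larger than nine. For instance, the minimum for binary tensors of order $d$ is $2^{d-1}$, out of $d!$ complex tuples.

We also prove that the minimum stabilizes when one side grows. For $a\times b\times c$ tensors, it equals $ab$ from the boundary format $c=a+b-1$ on.
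\end{abstract}

\maketitle

\section{Introduction}

Let $t$ be a real tensor of format $(n_1+1)\times\cdots\times(n_d+1)$. Its {\it singular vector tuples}, introduced by Lim \cite{Lim}, describe the critical points of the distance from $t$ to the tensors of rank one. For a general $t$, their number over the complex numbers is the {\it Euclidean Distance degree} (ED degree) \cite{DHOST} of the Segre variety, and it was computed by Friedland and Ottaviani \cite{FO}. For matrices all these tuples are real. For $d\ge 3$ this is no longer so, and only the real ones are stationary points for an algorithm that seeks a best rank one approximation.

This paper addresses the question of how many singular vector tuples of a general real tensor {\it must} be real. We write $\bn=(n_1,\ldots,n_d)$ and denote this minimum by $\mu(\bn)$.

Other aspects of the real count are better understood. Draisma and Horobe\c{t} \cite{DH} expressed its Gaussian average as a random matrix integral. For symmetric tensors, Kozhasov \cite{Koz} showed that all eigenvectors can be real. The problem of bounding the number of real singular values from below was taken up by Chang and Zhang \cite{CZ}, through Lusternik--Schnirelmann category and cup-length. Bounds of that kind need no genericity, but they cannot exceed $n_1+\cdots+n_d+1$. Morse theory was applied to eigenvectors of symmetric tensors by Basso and Tu \cite{BT}, and to rank one approximation for arbitrary inner products by Kozhasov, Muniz, Qi and Sodomaco \cite{KMQS}. We are not aware of an earlier determination of $\mu(\bn)$ for an infinite family of formats of order $d\ge3$, even for binary tensors.

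Our results are stated in terms of the {\it Nim-sum} $i\oplus j$ of nonnegative integers, that is, binary addition without carries. Set
\begin{equation}\label{eq: nu}
\nu(\bn)\coloneqq\#\{(i_1,\ldots,i_d)\in\Z^d\mid 0\le i_j\le n_j\ \mbox{for all $j$},\ i_1\oplus\cdots\oplus i_d=0\}\,.
\end{equation}
This counts the losing positions in the game of Nim with $d$ heaps of sizes at most $n_1,\ldots,n_d$.

\begin{theorem*}[{\bf Theorem \ref{thm: lower} and Corollary \ref{cor: half}}]
In every format we have $\mu(\bn)\ge\nu(\bn)$. In particular, if $n_d=\max_jn_j$, then a general real tensor has at least $\frac12\prod_{j<d}(n_j+1)$ real singular vector tuples.
\end{theorem*}

The proof combines the Morse inequalities with a computation in characteristic two due to Han and Monsky \cite{HM, Mon}. The harder issue is sharpness. It asks for a perfect Morse function among the multilinear forms, although these have far more complex critical points than the topology requires. Our main result provides one, for tensors of any order.

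\begin{theorem*}[{\bf Theorem \ref{thm: nine}}]
Suppose that at most two of the sides $n_j+1$ are larger than $9$. Then
\[
\mu(\bn)=\nu(\bn)\,.
\]
The minimum is attained by an explicit tensor, whose real singular vector tuples are exactly the tuples of basis vectors $(e_{i_1},\ldots,e_{i_d})$ with $i_1\oplus\cdots\oplus i_d=0$.
\end{theorem*}

For example, the minimum is $2^{d-1}$ in format $2^{\times d}$ and $\frac14(3^d+2+(-1)^d)$ in format $3^{\times d}$. Among the $1621$ singular vector triples of a general real $5\times5\times5$ tensor, at least $19$ are real, and there may be no others. The extremal tensors are weighted and truncated products of octonion multiplications. We locate their critical points with vector fields that force one binary digit of the indices at a time. With no restriction on the sides, we show that $\mu(\bn)-\nu(\bn)$ stays bounded when two sides vary and the others are fixed (Proposition \ref{prop: bounded}).

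Our last result concerns formats with one long side. The complex count is constant from the {\it boundary format} $n_d=n_1+\cdots+n_{d-1}$ on. This was observed in \cite{FO} and explained geometrically by Ottaviani, Sodomaco and Ventura \cite{OSV}. The real minimum stabilizes as well, and in order three the same threshold suffices.

\begin{theorem*}[{\bf Theorem \ref{thm: stab} and Corollary \ref{cor: three}}]
Let $N=n_1+\cdots+n_{d-1}$. If $n_d+1\ge\lfloor d/2\rfloor(N+1)$, then
\[
\mu(\bn)=\nu(\bn)=(n_1+1)\cdots(n_{d-1}+1)\,.
\]
In particular, the minimum in format $a\times b\times c$ is $ab$ for all $c\ge a+b-1$.
\end{theorem*}

We do not determine $\mu(\bn)$ in all formats. The first one that our theorems leave open is $10\times10\times10$, see Conjecture \ref{conj: all}.

Definitions and an elimination lemma are collected in \S\ref{sec: prelim}. The lower bound is proved in \S\ref{sec: lower}. In \S\ref{sec: nine}, we construct and analyze the extremal tensors with at most two large sides. In \S\ref{sec: stab}, we prove stabilization by degenerating the inner products. In \S\ref{sec: partial}, we extend the results to partially symmetric tensors.

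\section{Preliminaries}\label{sec: prelim}

All vector spaces are real. For $j\in[d]\coloneqq\{1,\ldots,d\}$, let $V_j=\R^{n_j+1}$ have the orthonormal basis $e_0,\ldots,e_{n_j}$, and let $S(V_j)$ be its unit sphere. A {\it tensor} with {\it sides} $n_1+1,\ldots,n_d+1$ is a multilinear form $t\colon V_1\times\cdots\times V_d\to\R$. We assume $d\ge2$ and put
\[
S\coloneqq S(V_1)\times\cdots\times S(V_d)\,,\quad S'\coloneqq S(V_1)\times\cdots\times S(V_{d-1})\,.
\]

\begin{definition}[{\bf Real singular tuples}]\label{def: tuples}
A point $x=(x_1,\ldots,x_d)\in S$ is a {\it real singular vector tuple} of $t$, or briefly a {\it singular tuple}, if it is a critical point of $t|_S$. Equivalently,
\begin{equation}\label{eq: singular}
t(x_1,\ldots,x_{j-1},y,x_{j+1},\ldots,x_d)=\sigma\la x_j,y\ra\quad\forall\,y\in V_j,\ \forall\,j\in[d]\,,
\end{equation}
where $\sigma=t(x)$ is the {\it singular value}. Tuples that differ only by the signs of the $x_j$ are counted once.
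\end{definition}

\begin{definition}[{\bf Morse tensors}]\label{def: Morse}
A tensor $t$ is {\it Morse} if all critical points of $t|_S$ are nondegenerate. In this case $R(t)$ denotes the number of its singular tuples. We define
\[
\mu(\bn)\coloneqq\min\{R(t)\mid t\ \mbox{is Morse}\}\,.
\]
\end{definition}

\begin{remark}\label{rmk: general}
A general tensor is Morse \cite[Theorem 4.10]{Hu} and has no zero singular value \cite[Theorem 1]{FO}. By the implicit function theorem and the compactness of $S$, the Morse tensors form an open set on which $R$ is locally constant. Hence $\mu(\bn)$ is attained on a nonempty open set, and it does not change if any proper algebraic subset of tensors is discarded. In this sense it is the minimum over general tensors. Both $\mu$ and $\nu$ are symmetric in $n_1,\ldots,n_d$.
\end{remark}

It is often convenient to eliminate the last vector. Write $t(x)=\la B(x_1,\ldots,x_{d-1}),x_d\ra$, where $B$ is a multilinear map with values in $V_d$, and set $F\coloneqq|B|^2$.

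\begin{lemma}\label{lem: elimination}
Up to signs, the singular tuples of $t$ with $\sigma\neq0$ correspond bijectively to the critical points of $F|_{S'}$ with $F\neq0$, through $x_d=\pm B/|B|$. A tuple is nondegenerate if and only if the corresponding critical point is. If $B$ has no zero on $S'$, then $t$ has no zero singular value.
\end{lemma}

\begin{proof}
Equation \eqref{eq: singular} for $j=d$ reads $B=\sigma x_d$, which gives the last claim. Over a point of $S'$ where $B\neq0$, the function $x_d\mapsto\la B,x_d\ra$ on $S(V_d)$ has exactly two critical points $\pm B/|B|$. They are nondegenerate, with values $\pm\sqrt F$. Thus the critical points of $t|_S$ over $\{B\ne0\}$ are given by those of $\pm\sqrt F$. The Hessian of $\pm\sqrt F$ is the Schur complement of the invertible $x_d$-block in the Hessian of $t|_S$.
\end{proof}

\section{A lower bound in every format}\label{sec: lower}

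The next identity is known. It follows from the multiplication rule of the Han--Monsky representation ring in characteristic two, see \cite{HM, Mon}, and \cite{KMRR} for the graded version of this ring. We include a short direct proof.

\begin{proposition}[{\bf Han--Monsky}]\label{prop: HM}
We have
\[
\dim_{\F_2}\frac{\F_2[h_1,\ldots,h_d]}{(h_1^{n_1+1},\ldots,h_d^{n_d+1},\,h_1+\cdots+h_d)}=\nu(\bn)\,.
\]
\end{proposition}

\begin{proof}
Regard the left-hand and right-hand sides as symmetric functions $\alpha$ and $\beta$ of the numbers $a_j=n_j+1\ge0$. Both vanish if some $a_j=0$, and both equal $1$ if all $a_j=1$. We use induction on $\sum_j a_j$. Assume $a_1\ge\cdots\ge a_d\ge1$ and $a_1\ge2$. Let $K$ be the power of two with $K/2<a_1\le K$, and let $P=a_3\cdots a_d$.

Suppose first that $a_2\le K/2$. Then $(h_2+\cdots+h_d)^{K/2}$ lies in $(h_2^{a_2},\ldots,h_d^{a_d})$, so eliminating $h_1$ gives $\alpha=a_2P$. Also $i_2\oplus\cdots\oplus i_d<K/2<a_1$ whenever $i_j<a_j$ for $j\geq 2$, so $\beta=a_2P$.

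Suppose now that $a_2>K/2$. It is enough to show that $\alpha$ and $\beta$ both satisfy
\begin{equation}\label{eq: recursion}
f(a_1,a_2,a_3,\ldots,a_d)=(a_1+a_2-K)P+f(K-a_1,K-a_2,a_3,\ldots,a_d)\,.
\end{equation}
There are $KP$ tuples of Nim-sum zero with $i_1,i_2<K$ and $i_j<a_j$ for $j\ge3$. Of these, $a_1P$ have $i_1<a_1$ and $a_2P$ have $i_2<a_2$. The involution $(i_1,i_2)\mapsto(K-1-i_1,K-1-i_2)$ preserves $i_1\oplus i_2$, so $\beta(K-a_1,K-a_2,a_3,\ldots,a_d)$ of them satisfy neither inequality. Inclusion-exclusion gives \eqref{eq: recursion} for $\beta$.

For $\alpha$, consider the ring
\[
A=\F_2[h_1,\ldots,h_d]/(h_1^K,h_2^K,h_3^{a_3},\ldots,h_d^{a_d},\,h_1+\cdots+h_d)\,.
\]
As $K$ is a power of two, either one of the first two relations is redundant. Eliminating $h_2$ or $h_1$, we find that $A\cong\F_2[h_i,h_3,\ldots,h_d]/(h_i^K,h_3^{a_3},\ldots,h_d^{a_d})$ for $i=1,2$. So $A$ is an Artinian Gorenstein ring of length $KP$, and the ideal $(h_i^{a_i})$ has length $(K-a_i)P$ and is the annihilator of $h_i^{K-a_i}$. Therefore $(h_1^{a_1})\cap(h_2^{a_2})$ is the annihilator of $I=(h_1^{K-a_1},h_2^{K-a_2})$. By Gorenstein duality it has the same length as $A/I$. Hence
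\[
\dim A/(h_1^{a_1},h_2^{a_2})=KP-(K-a_1)P-(K-a_2)P+\dim A/I\,,
\]
which is \eqref{eq: recursion} for $\alpha$.
\end{proof}

\begin{theorem}\label{thm: lower}
Every Morse tensor $t$ satisfies $R(t)\ge\nu(\bn)$. In other words, $\mu(\bn)\ge\nu(\bn)$.
\end{theorem}

\begin{proof}
Let $\Sigma=\{x_1\otimes\cdots\otimes x_d\mid x\in S\}$ be the manifold of rank one tensors of unit norm. It is the quotient of $S$ by the free action of the group of even sign changes. Thus $t$ descends to a Morse function on $\Sigma$ with $2R(t)$ critical points.

Let $X=\PP(V_1)\times\cdots\times\PP(V_d)$, so that $H^*(X;\F_2)=\F_2[h_1,\ldots,h_d]/(h_1^{n_1+1},\ldots,h_d^{n_d+1})$. The double cover $\Sigma\to X$ is the sphere bundle of the tensor product of the tautological line bundles. Its Stiefel--Whitney class is $w=h_1+\cdots+h_d$. The Gysin sequence \cite[\S12]{MS}
\[
\cdots\to H^{k-1}(X;\F_2)\xrightarrow{\ w\ }H^k(X;\F_2)\to H^k(\Sigma;\F_2)\to H^k(X;\F_2)\xrightarrow{\ w\ }H^{k+1}(X;\F_2)\to\cdots
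\]
and Proposition \ref{prop: HM} give
\[
\dim H^*(\Sigma;\F_2)=\dim\operatorname{coker}w+\dim\ker w=2\dim\operatorname{coker}w=2\nu(\bn)\,.
\]
By the Morse inequalities \cite[\S5]{Mil}, this number is at most $2R(t)$.
\end{proof}

\begin{corollary}\label{cor: half}
If $n_d=\max_jn_j$, then $\mu(\bn)\ge\nu(\bn)\ge\frac12\prod_{j<d}(n_j+1)$.
\end{corollary}

\begin{proof}
We may assume $n_d\ge1$. Let $M$ be the power of two with $M\le n_d<2M$. For $j<d$, choose $i_j\in\{0,\ldots,n_j\}$ uniformly and independently. The probability $p_j$ that $i_j\ge M$ is at most $\frac12$. So an even number of the $i_j$ are at least $M$ with probability $\frac12\big(1+\prod_{j<d}(1-2p_j)\big)\ge\frac12$. In that event $i_1\oplus\cdots\oplus i_{d-1}<M\le n_d$.
\end{proof}

\section{The minimum in formats with at most two large sides}\label{sec: nine}

In this section, we construct Morse tensors with exactly $\nu(\bn)$ singular tuples. They belong to a class of tensors that is closed under fixing the leading binary digit of each index, which allows an induction.

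\subsection{Chain tensors}

Let $r\ge0$, and let $E=\R^{2^r}$ have the orthonormal basis $e_0,\ldots,e_{2^r-1}$. When $n_j<2^r$, we regard $V_j$ as the subspace $\Span(e_0,\ldots,e_{n_j})$ of $E$.

\begin{definition}[{\bf Nim multiplications}]\label{def: Nim mult}
Let $V=\Span(e_0,\ldots,e_n)\subset E$. A {\it Nim multiplication} is a linear map $U\colon V\to\End(E)$ such that
\[
U(x)^TU(x)=|x|^2I\quad\forall\,x\in V\,,\qquad U(e_i)e_m=\pm e_{i\oplus m}\quad\forall\,i\le n,\ m<2^r\,.
\]
\end{definition}

\noindent Polarizing the first condition gives
\begin{equation}\label{eq: Clifford}
U(x)^TU(y)+U(y)^TU(x)=2\la x,y\ra I\,,\qquad\la U(x)u,U(y)u\ra=\la x,y\ra|u|^2\,.
\end{equation}

\begin{example}\label{ex: octonions}
Nim multiplications exist whenever $n\le8$ and $r\ge4$. Indeed, the octonions have a multiplicative norm, and their Cayley--Dickson basis $e_0,\ldots,e_7$ satisfies $e_ie_m=\pm e_{i\oplus m}$. Let $L_z$ be the left multiplication by an octonion $z$. For $\lambda\in\R$, put
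\[
U(z+\lambda e_8)=\begin{pmatrix}L_z&-\lambda I\\ \lambda I&L_z^T\end{pmatrix}\in\End(\R^{16})\,.
\]
Since $L_z^TL_z=L_zL_z^T=|z|^2I$, this is a Nim multiplication with $n=8$ and $r=4$. It is the classical Hurwitz--Radon multiplication $\R^9\times\R^{16}\to\R^{16}$, see \cite{Sha}. For larger $r$ take a block diagonal sum of copies, and for smaller $n$ restrict.
\end{example}

\begin{definition}[{\bf Chain tensors}]\label{def: chain}
Suppose that $n_j<2^r$ for all $j$. A {\it chain tensor of level $r$} is a tensor of the form
\begin{equation}\label{eq: chain}
t(x)=\big\la x_d,\ D_{d-1}U_{d-1}(x_{d-1})\cdots D_2U_2(x_2)D_1x_1\big\ra\,,
\end{equation}
where the $U_j\colon V_j\to\End(E)$ are Nim multiplications and the $D_j\in\End(E)$ are diagonal with positive entries. It is {\it unweighted} if all $D_j=I$. It is {\it decreasing} if the diagonal entries of each $D_j$ strictly decrease.
\end{definition}

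The entry $t(e_{i_1},\ldots,e_{i_d})$ of a chain tensor is nonzero exactly when $i_1\oplus\cdots\oplus i_d=0$. We call such a tuple of basis vectors a {\it Nim tuple}. Changing a single index of a Nim tuple makes the Nim-sum nonzero. Hence, by \eqref{eq: singular}, the $\nu(\bn)$ Nim tuples are singular tuples of every chain tensor. Our task is to exclude all others.

Suppose that $r\ge1$ and put $M=2^{r-1}$. Split $E=E^0\oplus E^1$, where $E^0=\Span(e_0,\ldots,e_{M-1})$ and $E^1$ is its orthogonal complement. We write $v=v^0+v^1$ accordingly, and we set $V^b=V\cap E^b$. A nonzero vector is {\it pure of parity $b$} if it lies in $E^b$. Let $\Pi$ be the orthogonal projection onto $E^1$, and define
\[
\pi(v)\coloneqq\frac{|\Pi v|^2}{|v|^2}\in[0,1]\quad\mbox{for $v\neq0$}\,.
\]
We shall use two simple facts repeatedly.
\begin{enumerate}
\item[(P1)] A subspace $V=\Span(e_0,\ldots,e_n)$ either is contained in $E^0$ or contains $E^0$.
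\item[(P2)] If $x\in V^b$, then $U(x)$ maps $E^c$ to $E^{b\oplus c}$. Hence, if $u$ is pure of parity $c$, then $U(x)u\in E^{b\oplus c}$ holds if and only if $x\in V^b$.
\end{enumerate}

\begin{remark}\label{rmk: restriction}
Let $\bb\in\{0,1\}^d$ have an even sum, with $V_j^{b_j}\neq0$ for all $j$. Identify $E^1$ with $E^0$ through $e_{M+i}\mapsto e_i$. By (P2), the restriction $t^{\bb}$ of a chain tensor $t$ to $V_1^{b_1}\times\cdots\times V_d^{b_d}$ is a chain tensor of level $r-1$. Its matrices are blocks of the $U_j$ and diagonal blocks of the $D_j$. So $t^{\bb}$ is unweighted, or decreasing, if $t$ is. A singular tuple of $t$ with $x_j\in V_j^{b_j}$ for all $j$ is a singular tuple of $t^{\bb}$, with the same singular value.
\end{remark}

The next two lemmas concern a single Nim multiplication $U\colon V\to\End(E)$ with $r\ge1$. Both rest on a dimension count. If $V\supset E^0$ and $p\in E^b$ is nonzero, then
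\begin{equation}\label{eq: similarity}
V^0\to E^b,\quad c\mapsto U(c)p\,,\quad\mbox{is a bijection that multiplies norms by $|p|$}\,.
\end{equation}

\begin{lemma}\label{lem: commutator}
For every unit vector $x\in V$ and every nonzero $u\in E$, there is a unique $y=y(x,u)\in V$ such that
\begin{equation}\label{eq: commutator}
U(y)u=\Pi\,U(x)u-U(x)\Pi u\,.
\end{equation}
It depends smoothly on $(x,u)$ and satisfies $\la x,y\ra=\pi(U(x)u)-\pi(u)$. If $x$ and $u$ are pure, then $y$ is a multiple of $x$.
\end{lemma}

\begin{proof}
Put $z=x^1$, $p=u^0$ and $q=u^1$. By (P2), the right-hand side of \eqref{eq: commutator} equals $U(z)p-U(z)q$. If $z=0$ we take $y=0$, and if $p=0$ we take $y=-z$. Otherwise $V\supset E^0$ by (P1), and \eqref{eq: similarity} gives $c\in V^0$ with $U(c)p=U(z)q$.

Since $c\perp z$, the matrix $J=U(z)^TU(c)$ is skew-symmetric by \eqref{eq: Clifford}, so $J^2=-J^TJ=-|c|^2|z|^2I$. From $Jp=|z|^2q$ we get $Jq=-|c|^2p$. Multiplying by $U(z)$ gives $U(c)q=-\lambda U(z)p$, where $\lambda=|c|^2/|z|^2\ge0$. Thus
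\[
U(z)u=U(z)p+U(z)q\,,\qquad U(c)u=-\lambda U(z)p+U(z)q\,.
\]
As $\lambda\neq-1$, both $U(z)p$ and $U(z)q$ lie in the linear space $U(V)u$. This proves that $y$ exists.

By \eqref{eq: Clifford}, for every $y'\in V$ the number $\la y',y\ra|u|^2$ is the inner product of $U(y')u$ with the right-hand side of \eqref{eq: commutator}. This gives uniqueness and smoothness, and the choice $y'=x$ gives the formula for $\la x,y\ra$. If $x$ and $u$ are pure, the right-hand side of \eqref{eq: commutator} is a multiple of $U(x)u$.
\end{proof}

\begin{lemma}\label{lem: conservation}
Let $x\in V$ and $u,w\in E$ be unit vectors, and set $u'=U(x)u$ and $w'=U(x)w$. Suppose that $w'\perp U(V)u$. Then
\[
\pi(w')-\pi(u')=\pi(w)-\pi(u)\,.
\]
If moreover $u$ and $w$ are pure of the same parity, then $x$ is pure.
\end{lemma}

\begin{proof}
If $V\subset E^0$, then $x$ is pure and $U(x)$ commutes with $\Pi$, so both claims are clear. Suppose that $V\supset E^0$. By hypothesis and (P2), the two linear forms
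\[
c\mapsto\la (w')^0,U(c)u^0\ra\,,\qquad c\mapsto\la (w')^1,U(c)u^1\ra
\]
on $V^0$ add up to zero. By \eqref{eq: similarity}, their norms are $|(w')^0|\,|u^0|$ and $|(w')^1|\,|u^1|$. Therefore $(1-\pi(w'))(1-\pi(u))=\pi(w')\pi(u)$, that is, $\pi(w')+\pi(u)=1$.

Next, $\la w,u\ra=\la w',U(x)u\ra=0$. So \eqref{eq: Clifford} gives, for all $y\in V$,
\[
\la u',U(y)w\ra=2\la x,y\ra\la u,w\ra-\la U(y)u,w'\ra=0\,.
\]
Thus $u'\perp U(V)w$, and the same argument gives $\pi(u')+\pi(w)=1$. Subtracting the two identities proves the first claim. If $u,w\in E^b$, the second identity gives $u'\in E^{1-b}$, and so $x\in V^1$ by (P2).
\end{proof}

\subsection{The singular tuples of a chain tensor}

We treat zero and nonzero singular values separately.

\begin{proposition}\label{prop: zero}
An unweighted chain tensor has no zero singular value.
\end{proposition}

\begin{proof}
We use induction on the level $r$. For $r=0$, all sides equal $1$ and $t=\pm1$ on $S$. Let $r\ge1$, and suppose that $x$ is a singular tuple with $\sigma=0$. Define unit vectors $u_1,\ldots,u_{d-1}$ and $w_1,\ldots,w_{d-1}$ in $E$ by
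\[
u_1=x_1\,,\quad w_{d-1}=x_d\,,\quad u_j=U_j(x_j)u_{j-1}\,,\quad w_j=U_j(x_j)w_{j-1}\quad\mbox{for $1<j<d$}\,.
\]
Equations \eqref{eq: singular} with $\sigma=0$ say that
\[
w_1\perp V_1\,,\qquad w_j\perp U_j(V_j)u_{j-1}\quad\mbox{for $1<j<d$}\,,\qquad u_{d-1}\perp V_d\,.
\]
By Lemma \ref{lem: conservation}, the number $\gamma=\pi(w_j)-\pi(u_j)$ does not depend on $j$.

Now apply (P1) at both ends. If $V_1\subset E^0$ then $\pi(u_1)=0$, and if $V_1\supset E^0$ then $\pi(w_1)=1$. In both cases $\gamma\ge0$, and equality forces $u_1$ and $w_1$ to be pure of the same parity. If $V_d\subset E^0$ then $\pi(w_{d-1})=0$, and if $V_d\supset E^0$ then $\pi(u_{d-1})=1$. In both cases $\gamma\le0$. Hence $\gamma=0$.

Applying the last claim of Lemma \ref{lem: conservation} for $j=2,\ldots,d-1$ in turn, we find that $x_j$ is pure and that $u_j$ and $w_j$ are pure of the same parity. So all of $x_1,\ldots,x_d$ are pure, and their parities $\bb$ have an even sum. By Remark \ref{rmk: restriction}, the unweighted chain tensor $t^{\bb}$ of level $r-1$ has a zero singular value. This contradicts the induction hypothesis.
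\end{proof}

Now let $t$ be a decreasing chain tensor. For a point of $S'$, define nonzero vectors of $E$ by
\begin{equation}\label{eq: uv}
v_1=x_1\,,\quad u_j=D_jv_j\quad\mbox{for $1\le j<d$}\,,\quad v_j=U_j(x_j)u_{j-1}\quad\mbox{for $1<j<d$}\,.
\end{equation}
In the notation of Lemma \ref{lem: elimination}, the vector $B$ is the orthogonal projection of $u_{d-1}$ onto $V_d$, and $F=|B|^2$.

\begin{lemma}\label{lem: field}
Let $t$ be a decreasing chain tensor of level $r\ge1$. There are a smooth vector field $Y$ on $S'$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq: monotone}
Y(\log F)\le-\kappa\sum_{j=1}^{d-1}\pi(v_j)\big(1-\pi(v_j)\big)\quad\mbox{wherever $F\neq0$}\,.
\end{equation}
Moreover, $Y$ vanishes at every point where $x_1,\ldots,x_{d-1}$ are all pure.
\end{lemma}

\begin{proof}
Let $y_1=\Pi x_1\in V_1$. For $1<j<d$, let $y_j=y(x_j,u_{j-1})\in V_j$ be given by Lemma \ref{lem: commutator} for $U_j$. Define $Y$ by the components $Y_j=y_j-\la x_j,y_j\ra x_j$. This is a smooth tangent vector field. If all $x_j$ are pure, then so are all $u_j$, and each $y_j$ is a multiple of $x_j$. Hence $Y=0$ at such a point.

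View $u_j$, $v_j$ and $B$ as polynomial maps on $V_1\times\cdots\times V_{d-1}$, and let a dot denote the derivative at the given point in the direction $(y_1,\ldots,y_{d-1})$. We claim that $\dot v_j=\Pi v_j$ and $\dot u_j=\Pi u_j$. The first identity holds for $j=1$. It implies the second, as $D_j$ commutes with $\Pi$. For $j>1$, induction and \eqref{eq: commutator} give
\[
\dot v_j=U_j(y_j)u_{j-1}+U_j(x_j)\Pi u_{j-1}=\Pi v_j\,.
\]
The projection onto $V_d$ also commutes with $\Pi$, so $\dot B=\Pi B$ and $\dot F=2\pi(B)F$. Since $F$ is homogeneous of degree two in each $x_j$, we obtain
\begin{align*}
\tfrac12Y(\log F)&=\pi(B)-\sum_{j=1}^{d-1}\la x_j,y_j\ra=\pi(B)-\pi(v_1)-\sum_{j=2}^{d-1}\big[\pi(v_j)-\pi(u_{j-1})\big]\\
&=\big[\pi(B)-\pi(u_{d-1})\big]-\sum_{j=1}^{d-1}\big[\pi(v_j)-\pi(D_jv_j)\big]\,.
\end{align*}
The first bracket in the last line is at most zero. Indeed, by (P1), the projection onto $V_d$ either kills $E^1$, or fixes $E^0$ and does not increase the norm of the component in $E^1$.

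For the other brackets, let $\delta_0>\cdots>\delta_{2M-1}>0$ be the entries of $D=D_j$, and let $v$ be a unit vector. Then
\[
\pi(v)-\pi(Dv)=\frac{|v^1|^2\,|Dv^0|^2-|v^0|^2\,|Dv^1|^2}{|Dv|^2}\ge\frac{\delta_{M-1}^2-\delta_M^2}{\delta_0^2}\,\pi(v)\big(1-\pi(v)\big)\,.
\]
This proves \eqref{eq: monotone}.
\end{proof}

\begin{proposition}\label{prop: nonzero}
Every singular tuple with $\sigma\neq0$ of a decreasing chain tensor is a Nim tuple, up to signs, and is nondegenerate.
\end{proposition}

\begin{proof}
We use induction on the level $r$. For $r=0$, the set $S$ is finite and the claim is trivial. Let $r\ge1$, and let $x$ be a singular tuple with $\sigma\neq0$. By Lemma \ref{lem: elimination}, the point $x'=(x_1,\ldots,x_{d-1})$ is critical for $F|_{S'}$ and $F(x')\neq0$.

By \eqref{eq: monotone}, all the $v_j$ are pure at $x'$. Then so are the $u_j$, and by (P2) so are $x_1,\ldots,x_{d-1}$. Finally, $x_d=\pm B/|B|$ is pure of the same parity as $u_{d-1}$. Thus the parities $\bb$ of $x_1,\ldots,x_d$ have an even sum. By Remark \ref{rmk: restriction} and the induction hypothesis, $x$ is a nondegenerate Nim tuple of $t^{\bb}$. Since $\bb$ has an even sum, $x$ is also a Nim tuple of $t$.

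It remains to prove nondegeneracy for $t$. Let $\eta=(\eta_1,\ldots,\eta_{d-1})$ lie in the kernel of the Hessian of $F|_{S'}$ at $x'$. Choose a smooth curve $x'(\tau)$ in $S'$ that starts at $x'$ with velocity $\eta$. Along this curve, the differential of $F|_{S'}$ is $O(\tau^2)$. Also $Y=O(\tau)$, because $Y$ vanishes at $x'$. So \eqref{eq: monotone} gives
\[
\pi(v_j(\tau))\big(1-\pi(v_j(\tau))\big)=O(|\tau|^3)\quad\forall\,j\in[d-1]\,.
\]
Let $c_j$ be the parity of $v_j(0)$. The component of $v_j(\tau)$ in $E^{1-c_j}$ is $O(|\tau|^{3/2})$, so its derivative at $\tau=0$ vanishes. If a dot now denotes this derivative, then $\dot v_j$ and $\dot u_j$ lie in $E^{c_j}$. In particular $\eta_1\in V_1^{b_1}$. For $j>1$, differentiating \eqref{eq: uv} gives
\[
U_j(\eta_j)u_{j-1}=\dot v_j-U_j(x_j)\dot u_{j-1}\in E^{c_j}\,,
\]
and hence $\eta_j\in V_j^{b_j}$ by (P2).

Therefore $\eta$ is tangent to $S(V_1^{b_1})\times\cdots\times S(V_{d-1}^{b_{d-1}})$. On this submanifold $B$ takes values in $V_d^{b_d}$, so $F$ restricts to the corresponding function for $t^{\bb}$. The vector $\eta$ lies in the kernel of the Hessian of this restriction, which is nondegenerate by induction and Lemma \ref{lem: elimination}. Thus $\eta=0$.
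\end{proof}

\begin{theorem}\label{thm: nine}
Suppose that at most two of the sides $n_j+1$ are larger than $9$. Then there is a Morse tensor whose singular tuples are exactly the Nim tuples. Consequently, $\mu(\bn)=\nu(\bn)$.
\end{theorem}

\begin{proof}
Order the factors so that $n_j\le8$ for $1<j<d$, and choose $r\ge4$ with $2^r>\max_jn_j$. Take the $U_j$ from Example \ref{ex: octonions}. For $0<q\le1$, let $t_q$ be the chain tensor \eqref{eq: chain} with
\[
D_1=\cdots=D_{d-1}=\diag(1,q,q^2,\ldots,q^{2^r-1})\,.
\]
By Proposition \ref{prop: zero}, the tensor $t_1$ has no zero singular value. Since $S$ is compact, the same holds for $t_q$ when $q<1$ is close enough to $1$. For such $q$ the tensor $t_q$ is decreasing. By Proposition \ref{prop: nonzero} it is Morse, and its singular tuples are the Nim tuples. Hence $\mu(\bn)\le\nu(\bn)$, and Theorem \ref{thm: lower} gives equality.
\end{proof}

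\begin{example}
With the signs given by Example \ref{ex: octonions}, the nonzero entries of the extremal tensor are
\[
t_q(e_{i_1},\ldots,e_{i_d})=\pm\,q^{\,i_1+(i_1\oplus i_2)+\cdots+(i_1\oplus\cdots\oplus i_{d-1})}\,,\quad i_1\oplus\cdots\oplus i_d=0\,.
\]
In the formats $2^{\times d}$, $4^{\times d}$ and $8^{\times d}$, the minima are $2^{d-1}$, $4^{d-1}$ and $8^{d-1}$. The four characters of the group $(\{0,1,2,3\},\oplus)$ have sums $3,1,1,-1$ over $\{0,1,2\}$, so the minimum in format $3^{\times d}$ is $\frac14(3^d+2+(-1)^d)$. Table \ref{tab: small} compares some minima with the complex counts given by \cite[Theorem 1]{FO}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c||c|c|c|}
\hline
format & minimum & ED degree & format & minimum & ED degree\\
\hline
$2\times2\times2$ & $4$ & $6$ & $3\times3\times4$ & $9$ & $55$\\
$2\times2\times3$ & $4$ & $8$ & $3\times3\times5$ & $9$ & $61$\\
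$2\times3\times3$ & $5$ & $15$ & $3\times4\times4$ & $12$ & $104$\\
$2\times3\times4$ & $6$ & $18$ & $4\times4\times4$ & $16$ & $240$\\
$3\times3\times3$ & $7$ & $37$ & $5\times5\times5$ & $19$ & $1621$\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{The least number of real singular triples, and the number of complex ones.}\label{tab: small}
\end{table}
\end{example}

\subsection{Asymptotic sharpness for arbitrary sides}

When more than two sides exceed $9$, the lower bound is still correct up to an additive constant that is independent of the two largest sides.

\begin{proposition}\label{prop: bounded}
Let $d\ge3$ and fix $n_2,\ldots,n_{d-1}$. There is a constant $C$ such that $\nu(\bn)\le\mu(\bn)\le\nu(\bn)+C$ for all $n_1$ and $n_d$.
\end{proposition}

\begin{proof}
Let $n=\max(n_2,\ldots,n_{d-1})$, $K=2^n$ and $P=\prod_{1<j<d}(n_j+1)$. The regular representation of the Clifford algebra on $n$ generators of square $-1$ gives linear maps $U_j\colon V_j\to\End(\R^K)$ with $U_j(x)^TU_j(x)=|x|^2I$, for $1<j<d$. Let $\Delta$ stand for the matrix $\diag(1,2,3,\ldots)$ of the appropriate size. For a tuple $z=(x_2,\ldots,x_{d-1})$ of unit vectors, set
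\[
A(z)=U_{d-1}(\Delta x_{d-1})\cdots U_2(\Delta x_2)\Delta\in\End(\R^K)\,.
\]
All singular values of the matrix $A(z)$ are at least $1$.

Suppose that $n_1<K\le n_d+1$, so that $V_1\subset\R^K\subset V_d$. For the tensor $\la x_d,A(z)x_1\ra$ we have $F=\prod_{j<d}|\Delta x_j|^2$, a product of positive Morse functions in separate variables. By Lemma \ref{lem: elimination}, this tensor is Morse with $(n_1+1)P=\nu(\bn)$ singular tuples. So $\mu(\bn)=\nu(\bn)$ in this case, and likewise if $n_d<K\le n_1+1$.

Next let $\bn$ be arbitrary, and let $\bn^+$ be obtained by adding $K$ to both $n_1$ and $n_d$. In a tuple of Nim-sum zero we have $\lfloor i_1/K\rfloor=\lfloor i_d/K\rfloor$, and so $\nu(\bn^+)=\nu(\bn)+KP$. Choose a Morse tensor $\la x_d,A'(z)x_1\ra$ that attains $\mu(\bn)$, scaled so that all singular values of all the matrices $A'(z)$ are less than $1$. Let $t$ be the tensor of format $\bn^+$ given by the block diagonal matrix $A^+(z)$ with blocks $A(z)$ and $A'(z)$.

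At a singular tuple of $t$, the vector $(x_1,x_d)$ is an eigenvector of the symmetric matrix
\[
\begin{pmatrix}0&A^+(z)^T\\A^+(z)&0\end{pmatrix}
\]
with eigenvalue $\sigma$. This matrix is the direct sum of two blocks with disjoint spectra, so $(x_1,x_d)$ lies in one of them. Hence the singular tuples of $t$ are exactly those of its two summands. The Hessian of $t$ at such a tuple is the direct sum of the Hessian of that summand and of the other symmetric block minus $\sigma I$. Both are invertible. Thus $\mu(\bn^+)\le\mu(\bn)+KP$.

So $\mu-\nu$ does not increase from $\bn$ to $\bn^+$. Every format is reached by such steps from one with $\min(n_1,n_d)<K$. Therefore we may take for $C$ the maximum of $\mu-\nu$ over the finitely many formats with $n_1,n_d<K$.
\end{proof}

\section{Stabilization of the minimum beyond the boundary format}\label{sec: stab}

Here all sides may be large. We put $k=d-1$ and $N=n_1+\cdots+n_k$. A multilinear map $B\colon V_1\times\cdots\times V_k\to V_d$ is {\it nonsingular} if it has no zero on $S'$.

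\begin{definition}[{\bf Cells}]\label{def: cells}
For $\ba=(a_1,\ldots,a_k)$ with $0\le a_j\le n_j$, the {\it cell} $C_\ba$ is the affine space
\[
C_\ba\coloneqq\prod_{j=1}^k\big(e_{a_j}+\Span(e_0,\ldots,e_{a_j-1})\big)\,.
\]
The images of the cells partition $X'\coloneqq\PP(V_1)\times\cdots\times\PP(V_k)$.
\end{definition}

We first show that degenerating the inner products of $V_1,\ldots,V_k$ splits the problem into one unconstrained problem on each cell. Let $\Lambda_\varepsilon$ denote the matrix $\diag(1,\varepsilon,\varepsilon^2,\ldots)$ of the appropriate size.

\begin{lemma}\label{lem: specialization}
Let $B$ be nonsingular and put $Q=|B|^2$. Suppose that the restriction of $Q$ to each cell $C_\ba$ has exactly one critical point $p_\ba$, and that this point is nondegenerate. Then, for small $\varepsilon>0$, the tensor
\[
t_\varepsilon(x)=\la B(\Lambda_\varepsilon x_1,\ldots,\Lambda_\varepsilon x_k),x_d\ra
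\]
is Morse and $R(t_\varepsilon)=\prod_{j=1}^k(n_j+1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: elimination} and the substitution $z_j=\Lambda_\varepsilon x_j$, we have to study the critical points on $X'$ of
\[
G_\varepsilon(z)=\frac{Q(z)}{\prod_j|\Lambda_\varepsilon^{-1}z_j|^2}\,.
\]
Let $z_{j,i}$ be the coordinates of $z_j$, and let $\xi_j$ be the vector with coordinates $\xi_{j,i}=\partial Q/\partial z_{j,i}$. Euler's relation gives $\sum_iz_{j,i}\,\xi_{j,i}=2Q>0$ for each $j$. Hence $X'$ is covered by the open sets
\[
\Omega_\ba=\{z_{j,a_j}\,\xi_{j,a_j}\neq0\ \mbox{for all $j\in[k]$}\}\,.
\]
On $\Omega_\ba$ we normalize $z_{j,a_j}=1$ and consider the square system
\begin{equation}\label{eq: system}
\xi_{j,i}=\varepsilon^{2(a_j-i)}\,\xi_{j,a_j}z_{j,i}\quad\mbox{for $i<a_j$}\,,\qquad\xi_{j,a_j}z_{j,i}=\varepsilon^{2(i-a_j)}\,\xi_{j,i}\quad\mbox{for $i>a_j$}\,.
\end{equation}

Let $\varepsilon>0$. The gradient $\theta_j$ of $\log G_\varepsilon$ with respect to $z_j$ lies in $z_j^\perp$, and it differs from $\xi_j/Q$ by a multiple of $\Lambda_\varepsilon^{-2}z_j$. The linear map
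\[
\theta\mapsto\big(\theta_i-\varepsilon^{2(a_j-i)}\,\theta_{a_j}z_{j,i}\big)_{i\neq a_j}
\]
has its kernel spanned by $\Lambda_\varepsilon^{-2}z_j\notin z_j^\perp$. So it is invertible on $z_j^\perp$, and it takes the same value on $\theta_j$ and on $\xi_j/Q$. Thus \eqref{eq: system} is obtained from the equations $dG_\varepsilon=0$ by an invertible matrix of smooth functions. Its solutions are the critical points of $G_\varepsilon$ in $\Omega_\ba$, and such a point is nondegenerate exactly when the Jacobian of \eqref{eq: system} is invertible there.

The system \eqref{eq: system} is polynomial in $\varepsilon$. For $\varepsilon=0$, it says that $z$ lies in $C_\ba$ and is a critical point of $Q|_{C_\ba}$. The point $p_\ba$ does belong to $\Omega_\ba$, since Euler's relation gives $\xi_{j,a_j}=2Q$ there. At $p_\ba$ and $\varepsilon=0$ the Jacobian is block triangular. Its diagonal blocks are the Hessian of $Q|_{C_\ba}$ and $2Q(p_\ba)I$, so it is invertible.

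By the implicit function theorem, the points $p_\ba$ have disjoint neighborhoods, each containing exactly one critical point of $G_\varepsilon$ for small $\varepsilon>0$, and these critical points are nondegenerate. There are no others. Indeed, $X'$ is compact, and any limit of critical points as $\varepsilon\to0$ lies in some $\Omega_\ba$ and solves \eqref{eq: system} for $\varepsilon=0$, so it equals $p_\ba$.
\end{proof}

We now build a suitable map $B$ from the multiplication of polynomials.

\begin{proposition}\label{prop: polynomials}
If $n_d+1\ge\lfloor d/2\rfloor(N+1)$, then there is a map $B$ that satisfies the hypotheses of Lemma \ref{lem: specialization}.
\end{proposition}

\begin{proof}
Identify $V_j$ with the real polynomials in $s$ of degree at most $n_j$, setting $e_i=s^{n_j-i}$ for odd $j$ and $e_i=s^i$ for even $j$. Let $W$ be the space of real polynomials $h=\sum_mh_ms^m$ of degree at most $N$, with the Euclidean norm
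\[
\|h\|^2=\sum_m(1+4^m)h_m^2=\sum_{\rho\in\{1,2\}}\frac1{2\pi}\int_0^{2\pi}\big|h(\rho\,e^{\sqrt{-1}\,\phi})\big|^2\,d\phi\,.
\]
Put $L=\lfloor d/2\rfloor=\lceil k/2\rceil$ and embed $W^L$ isometrically in $V_d$. The choice of embedding does not affect $Q$. Define
\[
B(f_1,\ldots,f_k)=\Big(\prod_{j=1}^kf_j(j^\ell s)\Big)_{\ell=0,\ldots,L-1}\in W^L\,.
\]
This map is nonsingular, because a product of nonzero polynomials is nonzero.

Fix a cell $C_\ba$, and let $\chi_j=1$ for odd $j$ and $\chi_j=-1$ for even $j$. The points of the cell are the tuples
\[
f_j(s)=s^{b_j}g_j(s^{\chi_j})\,,\qquad g_j(s)=1+g_{j,1}s+\cdots+g_{j,a_j}s^{a_j}\,,
\]
where $b_j=n_j-a_j$ for odd $j$ and $b_j=a_j$ for even $j$. The $g_{j,m}$ are affine coordinates on $C_\ba$, and we set $g_{j,m}=0$ for $m>a_j$. Since $g_j$ is real, we have $|f_j(\lambda\zeta)|=\lambda^{b_j}|g_j(\lambda^{\chi_j}\zeta)|$ for all $\lambda>0$ and all complex $\zeta$ with $|\zeta|=1$. Write
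\[
\prod_{j=1}^kg_j\big((j^\ell\rho)^{\chi_j}s\big)=1+\sum_{m\ge1}\Gamma_{\ell,\rho,m}\,s^m\,.
\]
By Parseval's identity, on $C_\ba$ we have
\begin{equation}\label{eq: Q on cell}
Q=\sum_{\ell=0}^{L-1}\sum_{\rho\in\{1,2\}}c_{\ell,\rho}\Big(1+\sum_{m\ge1}\Gamma_{\ell,\rho,m}^2\Big)\,,\qquad c_{\ell,\rho}=\prod_{j=1}^k(j^\ell\rho)^{2b_j}>0\,.
\end{equation}

Give the coordinate $g_{j,m}$ weight $m$. Then $\Gamma_{\ell,\rho,m}$ is weighted homogeneous of degree $m$, and so
\[
\sum_{j,m}m\,g_{j,m}\frac{\partial Q}{\partial g_{j,m}}=2\sum_{\ell,\rho}\sum_{m\ge1}m\,c_{\ell,\rho}\,\Gamma_{\ell,\rho,m}^2\,.
\]
At a critical point, all the $\Gamma_{\ell,\rho,m}$ therefore vanish. For $\ell=0$ and $\rho=1$ this says that $g_1\cdots g_k=1$, so each polynomial $g_j$ equals $1$. Conversely, this point is a minimum of $Q|_{C_\ba}$ by \eqref{eq: Q on cell}. Hence it is the unique critical point.

The quadratic part of $Q$ at this point is
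\[
\sum_{\ell,\rho}c_{\ell,\rho}\sum_{m\ge1}\Big(\rho^m\sum_{j\ \mathrm{odd}}j^{\ell m}g_{j,m}+\rho^{-m}\sum_{j\ \mathrm{even}}j^{-\ell m}g_{j,m}\Big)^2\,.
\]
Suppose that it vanishes, and fix $m\ge1$. Comparing $\rho=1$ and $\rho=2$, we see that both inner sums vanish for $\ell=0,\ldots,L-1$. These are two Vandermonde systems, each with at most $L$ unknowns and with distinct nodes $j^m$, respectively $j^{-m}$. So all $g_{j,m}$ are zero. The Hessian is therefore positive definite.
\end{proof}

\begin{theorem}\label{thm: stab}
Let $N=n_1+\cdots+n_{d-1}$. If $n_d+1\ge\lfloor d/2\rfloor(N+1)$, then $\mu(\bn)=\nu(\bn)=\prod_{j<d}(n_j+1)$.
\end{theorem}

\begin{proof}
We always have $i_1\oplus\cdots\oplus i_{d-1}\le i_1+\cdots+i_{d-1}\le N\le n_d$, so $\nu(\bn)=\prod_{j<d}(n_j+1)$. Lemma \ref{lem: specialization} and Proposition \ref{prop: polynomials} give a Morse tensor with this many singular tuples. Theorem \ref{thm: lower} shows that none has fewer.
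\end{proof}

\begin{corollary}\label{cor: three}
For all $c\ge a+b-1$, the least number of real singular vector triples of a general real $a\times b\times c$ tensor is $ab$.
\end{corollary}

\begin{proof}
This is the case $d=3$ of Theorem \ref{thm: stab}.
\end{proof}

\begin{example}
For $d=3$, the nonzero entries of the extremal tensor constructed above are
\[
t_\varepsilon(e_i,e_j,e_m)=\varepsilon^{i+j}\sqrt{1+4^m}\,,\quad m=n_1-i+j\,.
\]
This is a tensor of boundary format padded with zero slices. Such a padding creates no new singular tuples. Over the reals this follows from Lemma \ref{lem: elimination}, and the complex counterpart, for tensors with nonzero hyperdeterminant, is proved in \cite[\S4]{OSV}.
\end{example}

\section{Partially symmetric tensors and the remaining formats}\label{sec: partial}

Let $\omega=(\omega_1,\ldots,\omega_d)$ be a tuple of positive integers. A {\it partially symmetric tensor} is a polynomial $t$ on $V_1\times\cdots\times V_d$ that is homogeneous of degree $\omega_j$ in $x_j$. Its real singular tuples are again the critical points of $t|_S$ up to signs. We define their minimum number $\mu(\bn;\omega)$ as in Definition \ref{def: Morse}. Let $J$ be the set of those $j$ for which $\omega_j$ is odd, and let $\bn_J=(n_j)_{j\in J}$. If $|J|\le1$, we set $\mu(\bn_J)=\nu(\bn_J)=1$.

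\begin{corollary}\label{cor: partial}
We have
\[
\nu(\bn_J)\prod_{j\notin J}(n_j+1)\le\mu(\bn;\omega)\le\mu(\bn_J)\prod_{j\notin J}(n_j+1)\,.
\]
In particular, the lower bound is the exact minimum if $|J|\le1$, or if $\bn_J$ satisfies the hypothesis of Theorem \ref{thm: nine} or of Theorem \ref{thm: stab}.
\end{corollary}

\begin{proof}
Let $t$ be Morse. If $J\neq\emptyset$, let $\Sigma_J$ be the manifold of rank one tensors of unit norm in $\bigotimes_{j\in J}V_j$. Then $t$ descends to a Morse function with $2R(t)$ critical points on $\Sigma_J\times\prod_{j\notin J}\PP(V_j)$. The total $\F_2$-Betti number of $\Sigma_J$ is $2\nu(\bn_J)$, by the proof of Theorem \ref{thm: lower}, or because $\Sigma_J$ is a sphere when $|J|=1$. If $J=\emptyset$, then $t$ descends to $\prod_j\PP(V_j)$ with $R(t)$ critical points. In both cases the Morse inequalities give the lower bound.

For the upper bound, use Remark \ref{rmk: general} to choose a Morse tensor $t_0$ that attains $\mu(\bn_J)$ and has no zero singular value. If $|J|\le1$, take a nonzero linear form or a nonzero constant instead. For $j\notin J$, choose a positive definite quadratic form $q_j$ on $V_j$ with distinct eigenvalues. The function $t_0\prod_{j\notin J}q_j$ is Morse on $S$, and its critical points are the tuples of critical points of the factors. Multiplying by suitable even powers of the $|x_j|$ gives a polynomial of multidegree $\omega$ with the same restriction to $S$.
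\end{proof}

The restriction on the sides in Theorem \ref{thm: nine} enters only through Example \ref{ex: octonions}. It cannot be removed by a better choice of Nim multiplication. Indeed, one with $n\ge9$ would restrict to a norm-preserving bilinear map $\R^{10}\times\R^{16}\to\R^{16}$, which the Hurwitz--Radon theorem excludes \cite{Sha}. On the other hand, Proposition \ref{prop: bounded} and Theorem \ref{thm: stab} allow arbitrarily large sides. This suggests the following statement, which we have not been able to prove.

\begin{conjecture}\label{conj: all}
The equality $\mu(\bn)=\nu(\bn)$ holds in every format.
\end{conjecture}

For $n\times n\times n$ tensors, the conjecture predicts a minimum of at most $n^2$. We do not know whether the minimum in this family is bounded by any polynomial in $n$.

\end{document}
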